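\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\eR}{\mathbb R}
\newcommand{\dvr}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tder}{\partial_t}
\newcommand{\vt}{\vartheta}
\newcommand{\ve}{\varepsilon}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[A Baer--Nunziato type system with $\gamma\geq5/3$]{Weak solutions to a heat conducting Baer--Nunziato type system for adiabatic exponents $\gamma\geq 5/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the existence of global weak solutions to the one velocity Baer--Nunziato system for two viscous heat conducting fluids in a bounded three dimensional domain, for large data and adiabatic exponents $\gamma_\pm\geq\frac53$. This includes mixtures of monoatomic gases. The previous threshold was $\frac95$, even for barotropic mixtures. The densities need not be comparable, the volume fraction may attain the values $0$ and $1$, and no scaling structure is imposed on the pressures. The main step is a viscous version of Serre's compensated integrability, which bounds the density locally in $L^{\gamma+1/3}$ with no loss in the exponent. We also obtain weak solutions of the barotropic two fluid system for $\gamma_\pm\geq\frac53$.
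\end{abstract}

\maketitle

\section{Introduction}
The model of Baer and Nunziato \cite{BN} describes two compressible fluids through their volume fractions $\alpha_+=\alpha$, $\alpha_-=1-\alpha$ and their densities $\rho_\pm$. We study the dissipative version in which the fluids share the velocity $u$ and the temperature $\vt$. Let $\Omega\subset\eR^3$ be a bounded domain and put
\[
Q_T=(0,T)\times\Omega,\qquad \rho=\alpha_+\rho_+,\qquad z=\alpha_-\rho_-,\qquad \Sigma=\rho+z.
\]
The system reads
\begin{equation}\label{BNS}
\begin{gathered}
\tder\alpha+u\cdot\nabla\alpha=0,\qquad \tder\rho+\dvr(\rho u)=0,\qquad \tder z+\dvr(zu)=0,\\
\tder(\Sigma u)+\dvr(\Sigma u\otimes u)+\nabla\mathcal P=\dvr\mathbb S,\\
\tder\mathcal S+\dvr(\mathcal Su)-\dvr\Big(\frac{\kappa(\vt)}{\vt}\nabla\vt\Big)=\sigma_0:=\frac1\vt\,\mathbb S:\nabla u+\frac{\kappa(\vt)}{\vt^2}|\nabla\vt|^2,
\end{gathered}
\end{equation}
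where $\mathbb S=\mu(\vt)(\nabla u+\nabla u^\top-\frac23\dvr u\,\mathbb I)+\eta(\vt)\dvr u\,\mathbb I$. The pressure, internal energy and entropy of the mixture are
\begin{equation}\label{PES}
\begin{gathered}
\mathcal P=\tfrac b3\vt^4+\sum_\pm\alpha_\pm P_\pm(\rho_\pm,\vt),\qquad
\mathcal E=b\vt^4+\sum_\pm\alpha_\pm\rho_\pm e_\pm(\rho_\pm,\vt),\\
\mathcal S=\tfrac{4b}3\vt^3+\sum_\pm\alpha_\pm\rho_\pm s_\pm(\rho_\pm,\vt),
\end{gathered}
\end{equation}
with a radiation constant $b>0$. On $\partial\Omega$ we require $\nabla\vt\cdot n=0$ and either the no slip condition $u=0$ or the complete slip condition $u\cdot n=0$, $\mathbb Sn\times n=0$.

We recall the earlier work. For one barotropic fluid with pressure $\rho^\gamma$, weak solutions were constructed by Lions \cite{Li} for $\gamma\geq\frac95$ and by Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP} for $\gamma>\frac32$. For two barotropic fluids, Vasseur, Wen and Yu \cite{VWY} discovered the almost compactness of the ratio of the densities. It was developed by Novotn\'y and Pokorn\'y \cite{NP} and applied to the Baer--Nunziato system by Novotn\'y \cite{No}. Wen \cite{We} removed the comparability of the densities for $\gamma_\pm\geq\frac95$. Almost compactness needs square integrable densities, and this is the source of the threshold $\frac95$. Wen asked whether the threshold can be lowered towards $\frac32$. It is still present in the recent paper \cite{VZ}. Smaller exponents were reached when inertia is neglected \cite{BMZ}.

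For the heat conducting system \eqref{BNS}, Kwon, Novotn\'y and Cheng \cite{KNC} studied weak sequential stability, and Kalousek and Ne\v casov\'a \cite{KN} proved existence. The latter result is the closest to ours. It requires $\max\gamma_\pm\geq\frac95$, with additional hypotheses at the threshold, as well as comparable densities and $0<\underline\alpha\leq\alpha_0\leq\overline\alpha<1$. It also uses an identity $\alpha P_\pm(r,\vt)=\mathsf P_\pm(f_\pm(\alpha)\alpha r,\vt)$, which makes each pressure homogeneous in $r$.

We prove existence for $\gamma_\pm\geq\frac53$ without these restrictions. The range $\frac32<\gamma_\pm<\frac53$ remains open. Remark~\ref{Rem:Ex} describes the obstacle.

The new ingredient is an $L^2_{loc}$ bound for the density. Serre \cite{Se} showed that a positive semidefinite divergence free tensor $A$ in $\eR^4$ satisfies $(\det A)^{1/3}\in L^1_{loc}$. For inviscid flows this gives $\rho\in L^{\gamma+1/3}$. Viscosity destroys the positivity. Hong, Peng and Zhu \cite{HPZ} recently overcame this by capping the Hessian of the convex test function. They obtained $\rho\in L^r$ for $r<\gamma+\frac16$, and existence for one fluid with $\gamma>\frac43$. Liu and Zhang \cite{LZ} reached $\gamma>\frac98$ for one fluid through a projected determinant estimate that controls the momentum. These results do not supply the square integrability needed for mixtures below $\frac95$. Theorem~\ref{Thm:Det} recovers the full inviscid exponent $\gamma+\frac13$, which equals $2$ for $\gamma=\frac53$.

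The proof has three parts.
\begin{itemize}
\item We smooth Serre's test function on a tree of ellipsoids adapted to its Hessian. The tree stops wherever viscosity competes with the pressure. The stopped ellipsoids are absorbed by an induction on the best constant. The use of affinely rescaled cells is in the spirit of Caffarelli \cite{Ca}.
\item The resulting estimate is an interior one. A boundary layer estimate shows that no mass is exchanged with the wall, and together they give almost compactness.
\item To construct approximate solutions, we sort the initial mixture into finitely many materials of fixed composition and add their free energies. The sum is convex in the densities, so it is compatible with parabolic regularization. The limit passages follow the Lions--Feireisl scheme as presented in \cite{FN}.
\end{itemize}

We write $X^{1,2}$ for $W^{1,2}_0(\Omega)$ in the no slip case and for $\{u\in W^{1,2}(\Omega):u\cdot n=0\text{ on }\partial\Omega\}$ in the slip case. We set $\mathcal V=X^{1,2}\cap C^1(\overline\Omega)$ and $d=\dist(\cdot,\partial\Omega)$, and abbreviate $L^p(0,T;L^q(\Omega))$ to $L^pL^q$ and $C_w([0,T];L^q(\Omega))$ to $C_wL^q$. A bar denotes a weak limit, subsequences are not relabeled, and $c,C$ are positive constants that may change from line to line. Inequalities between symmetric matrices are meant in the sense of quadratic forms.

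\section{Hypotheses}\label{Sec:Hyp}
\begin{enumerate}
\item \emph{Initial data.} The functions $\alpha_0\in[0,1]$, $\rho_{\pm,0}\geq0$, $\vt_0>0$ and $u_0$ are measurable, and
\[
\int_\Omega\Sigma_0>0,\qquad \Sigma_0|u_0|^2,\ \mathcal E_0,\ \mathcal S_0\in L^1(\Omega).
\]
\item \emph{Transport coefficients.} The functions $\mu,\eta,\kappa$ are continuous, and for some $\beta>\frac43$
\[
c(1+\vt)\leq\mu\leq C(1+\vt),\qquad 0\leq\eta\leq C(1+\vt),\qquad c(1+\vt)^\beta\leq\kappa\leq C(1+\vt)^\beta .
\]
We put $p_\beta=\beta+\frac83>4$.
\item \emph{Thermodynamic structure.} The functions $P_\pm,e_\pm,s_\pm\in C^1((0,\infty)^2)$ satisfy
\[
\vt\partial_\vt s_\pm=\partial_\vt e_\pm\geq0,\qquad \vt\partial_rs_\pm=\partial_re_\pm-P_\pm/r^2,\qquad \partial_rP_\pm\geq0.
\]
The functions $P_\pm$, $re_\pm$, $rs_\pm$ extend continuously by zero to $\{r=0,\ \vt>0\}$. The limits $s_\pm^0=\lim_{\vt\to0}s_\pm(r,\vt)\in[-\infty,\infty)$ do not depend on $r$.
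\item \emph{Growth.} There are $\gamma_\pm\geq\frac53$, $\omega\in[4,p_\beta)$ and $\lambda\in[\frac34,\frac56)$ such that
\begin{gather*}
P_\pm+r|e_\pm|\leq C(1+r^{\gamma_\pm}+\vt^\omega),\qquad re_\pm\geq-C(1+r),\\
r|s_\pm|\leq C(1+r^{\gamma_\pm}+\vt^4)^\lambda+Cr|\log\vt|.
\end{gather*}
\item \emph{Coercivity.} One of the following holds.
\begin{enumerate}
\item $\min\{P_\pm,re_\pm\}\geq cr^{\gamma_\pm}-C$ for both signs.
\item This bound holds for the sign $+$, one can take $\gamma_-=\gamma_+$ in (4), and $z_0\leq\overline a\rho_0$, $\alpha_0\leq\overline\alpha$ for some constants $\overline a$ and $\overline\alpha\in(0,1)$.
\end{enumerate}
\end{enumerate}

\begin{remark}
The laws $P_\pm=k_\pm r^{5/3}+R_\pm r\vt$, $e_\pm=\frac32P_\pm/r$, $s_\pm=R_\pm\log(\vt^{3/2}/r)$ with $k_\pm,R_\pm>0$ satisfy (3), (4) and (5a).

Case (5b) corresponds to the setting of \cite{KN}, with one sided bounds on the data. There $\gamma_+$ is the larger exponent, and the second pressure may grow arbitrarily slowly. Our growth conditions are packaged differently from those of \cite{KN}. In the notation of that paper, they follow from its hypotheses by Young's inequality whenever $\bar s_\pm>0$ and $\frac1\gamma+\frac{\omega^s}4<\frac56$. No bounds on derivatives are needed here.
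\end{remark}

We describe the composition by the \emph{label} $y=(y_1,y_2)=(\alpha,\rho/\Sigma)$. Then $\rho_\pm=a_\pm(y)\Sigma$, where $a_+=y_2/y_1$, $a_-=(1-y_2)/(1-y_1)$ and $0/0=0$. Let $\mathcal Y$ be the set of $y\in[0,1]^2$ with $a_\pm(y)<\infty$. In case (5b) we also require $y_1\leq\overline\alpha$ and $1-y_2\leq\overline ay_2$. We fix $y_*\in\mathcal Y$ and use it as the label of vacuum.

The sets $\mathcal Y_L=\{y\in\mathcal Y:a_\pm\leq L\}$ are compact. As functions of $(\Sigma,\vt,y)$, the quantities \eqref{PES} are continuous on $[0,\infty)\times(0,\infty)\times\mathcal Y_L$. Put
\[
\mathcal H=\sum_\pm\alpha_\pm\rho_\pm^{\gamma_\pm},\qquad\Theta=1+\mathcal H+\vt^4,\qquad \mathfrak g(y)=1+\sum_\pm\alpha_\pm^{1/\gamma_\pm}a_\pm(y),
\]
so that $\mathcal H\leq\sum_\pm(\mathfrak g\Sigma)^{\gamma_\pm}$. The hypotheses give, uniformly for $y\in\mathcal Y$,
\begin{equation}\label{Mix}
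\begin{gathered}
(\mathfrak g\Sigma)^{5/3}\leq C\Theta,\qquad c\Theta-C\leq\min\{\mathcal P,\mathcal E\},\qquad \mathcal P+|\mathcal E|\leq C(1+\mathcal H+\vt^\omega),\\
|\mathcal S|\leq C\Theta^\lambda+C\Sigma|\log\vt|,\qquad \mathcal S\leq C\Theta^\lambda .
\end{gathered}
\end{equation}
For $\vt<1$ the last bound uses the monotonicity of $\mathcal S$ in $\vt$. For $\vt$ in a compact subset of $(0,\infty)$ and any $\tau>0$ we have $P_\pm+r|e_\pm|+r|s_\pm|\leq\tau+C_\tau r^{\gamma_\pm}$. Therefore
\begin{equation}\label{Vac}
\text{the sums in \eqref{PES} tend to $0$ as $\mathfrak g(y)\Sigma\to0$, uniformly in $y\in\mathcal Y$ and in such $\vt$.}
\end{equation}

\section{Preliminaries}
Throughout, $\Omega$ is of class $C^2$. We first quote three known results: \cite[Theorem 10.17]{FN}, \cite[Theorem 10.27]{FN} and the renormalization lemma of \cite{DL}. Let $\mathfrak U=\nabla\Delta^{-1}$ and $\mathfrak R=\nabla\otimes\nabla\Delta^{-1}$ on $\eR^3$.

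\begin{lemma}\label{Lem:Korn}
If $\Sigma\geq0$, $\int_\Omega\Sigma\geq m>0$ and $\int_\Omega\Sigma^{5/3}\leq K$, then
\[
\|u\|_{W^{1,2}}\leq C(m,K)\Big(\|\nabla u+\nabla u^\top-\tfrac23\dvr u\,\mathbb I\|_{L^2}+\int_\Omega\Sigma|u|\Big).
\]
\end{lemma}

\begin{lemma}\label{Lem:Com}
If $w_n\rightharpoonup w$ in $L^p(\eR^3)$ and $m_n\rightharpoonup m$ in $L^q(\eR^3;\eR^3)$, where $\frac1p+\frac1q=\frac1s<1$, then $w_n\mathfrak R[m_n]-\mathfrak R[w_n]m_n\rightharpoonup w\mathfrak R[m]-\mathfrak R[w]m$ in $L^s$.
\end{lemma}

\begin{lemma}\label{Lem:DL}
Suppose that $\tder v+\dvr(v\otimes u)=f$ in an open set, where $u,\nabla u\in L^2_{loc}$, $f\in L^1_{loc}$, and $v\in L^2_{loc}$ is vector valued. If $B\in C^1$ has a bounded gradient, then
\[
\tder B(v)+\dvr(B(v)u)=(B(v)-v\cdot\nabla B(v))\dvr u+\nabla B(v)\cdot f .
\]
\end{lemma}
As usual, other functions $B$ are reached by dominated convergence, and initial values are included by setting $(v,u)=(v(0),0)$ for $t<0$. The next lemma is a variant of \cite[Lemma 5.1]{Li}.

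\begin{lemma}\label{Lem:Prod}
Let $f_n$ be equi-integrable in $Q_T$. Assume that $t\mapsto\int_\Omega f_n\phi$ is bounded in $BV(0,T)$ for large $n$, for each $\phi$ in a set whose uniform closure contains $C_c(\Omega)$. If $g_n$ is bounded in $L^\infty(Q_T)\cap L^2W^{1,2}$, then $\overline{fg}=\overline f\,\overline g$.
\end{lemma}
\begin{proof}
Let $\psi\in C^\infty_c(Q_T)$ and let $[\cdot]_h$ denote mollification in $x$. The functions $\psi g_n-[\psi g_n]_h$ are bounded and tend to zero in measure as $h\to0$, uniformly in $n$. It is thus enough to pass to the limit in $\int f_n[\psi g_n]_h=\int[f_n]_h\psi g_n$ for fixed $h$. By the $BV$ bound, $[f_n]_h$ converges strongly in $L^1$ on the support of $\psi$.
\end{proof}

We need the almost compactness of \cite{VWY,NP} for densities that are only locally square integrable.

\begin{lemma}\label{Lem:Tr}
Let $u\in L^2(0,T;X^{1,2})$, and let $0\leq\Sigma\in C_wL^{5/3}\cap L^2_{loc}(Q_T)$ solve the continuity equation in $\mathcal D'(Q_T)$ with $\Sigma(0)=\Sigma_0$. Assume that
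\begin{equation}\label{Flux}
\lim_{h\to0}\frac1h\int_0^T\!\!\int_{\{d<h\}}\Sigma|u\cdot\nabla d|=0 .
\end{equation}
\begin{enumerate}
\item If $|v|\leq C\Sigma$ and $\tder v+\dvr(vu)\geq0$ in $\mathcal D'(Q_T)$, then $t\mapsto\int_\Omega v$ is nondecreasing outside a null set.
\item For each $y_0\in L^\infty(\Omega;\eR^k)$ there is $y\in C_wL^2$, with values in the closed convex hull of the range of $y_0$, such that
\begin{equation}\label{TrW}
\int_{Q_T}y\,(\tder\phi+u\cdot\nabla\phi+\phi\dvr u)=-\int_\Omega y_0\phi(0)\qquad\text{for all }\phi\in C^1_c([0,T)\times\overline\Omega).
\end{equation}
If $v\in C_wL^{5/3}$ solves the continuity equation, $|v|\leq C\Sigma$ and $\psi\in C^1(\eR^k)$, then $\int_\Omega v\psi(y)(t)=\int_\Omega v(0)\psi(y_0)$ for a.a. $t$.
\item Let $\Sigma_n\geq0$ and let $y_n$ be uniformly bounded. Assume that $\Sigma_n\to\Sigma$ and $\Sigma_ny_n\to v$ in $C_wL^{5/3}$, where $v$ solves the continuity equation with $v(0)=\Sigma_0y_0$, and that $\limsup\int_{Q_T}\Sigma_n|y_n|^2\leq T\int_\Omega\Sigma_0|y_0|^2$. Then $\int_{Q_T}\Sigma_n|y_n-y|^2\to0$.
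\end{enumerate}
\end{lemma}
\begin{proof}
For (1), test with $\chi_h=\min\{1,(2d/h-1)_+\}$ and use \eqref{Flux}.

For (2), extend $u$ to a compactly supported field in $L^2(0,T;W^{1,2}(\eR^3))$, mollify it, solve by characteristics and take a weak$^*$ limit. Hardy's inequality gives $u\cdot\nabla d/d\in L^2(Q_T)$. Testing with $\chi_h\phi$ therefore yields \eqref{TrW}. By Lemma~\ref{Lem:DL}, $|y|^2$ solves the transport equation with datum $|y_0|^2$. Hence $y(t)\to y_0$ in $L^2$ as $t\to0$ outside a null set. Apply the same lemma to $T_l(v)\psi(y)$, where $T_l$ is a smooth truncation at height $l$. The right hand side is $(T_l(v)-vT_l'(v))\psi(y)\dvr u$, which tends to zero in $L^1_{loc}$ because $v\in L^2_{loc}$. So $v\psi(y)$ solves the continuity equation, and its integral is constant by (1).

For (3), expand the square and use (2):
\[
\limsup\int_{Q_T}\Sigma_n|y_n-y|^2\leq T\int_\Omega\Sigma_0|y_0|^2-2\int_{Q_T}v\cdot y+\int_{Q_T}\Sigma|y|^2=0.\qedhere
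\]
\end{proof}

\begin{remark}\label{Rem:Ex}
In this argument $L^2$ cannot be replaced by any $L^s$ with $s<2$. For $\frac32<a<2$ take
\[
\Sigma=|x|^{-a},\qquad u=x_3|x|^{a-4}x,\qquad y=1_{\{x_3<0\}}\operatorname{sgn}x_1 .
\]
Locally, $u\in W^{1,2}$, $\Sigma|u|^2\in L^1$ and $\Sigma\in L^s$ for $s<3/a$. Moreover $u\cdot\nabla y=0$ and $\dvr(\Sigma u)=\dvr(\Sigma yu)=0$, but $\dvr(\Sigma y^2u)=-\pi\delta_0$. The components mix while passing through a point of infinite density. This example is only kinematic, and does not disprove existence for $\gamma_\pm<\frac53$.
\end{remark}

The last lemma is a standard covering argument, cf. \cite[Section 1.4]{Ho}. For an open ellipsoid $R\subset\eR^4$ with center $X_R$, let $g_R$ be the matrix with $R=\{X:g_R(X-X_R,X-X_R)<1\}$, and let $aR$ be the concentric dilate. By $\|\zeta\|_R$ we mean the $C^2$ norm of $\zeta$ in affine coordinates in which $R$ is the unit ball.

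\begin{lemma}\label{Lem:Cov}
Let $F\subset\eR^4$ be compact, and for $X\in F$ let $R_X$ be an ellipsoid centered at $X$. Assume that $g_{R_X}\leq C_0g_{R_{X'}}$ whenever $2R_X$ meets $2R_{X'}$. Then there is a finite subfamily $\{R_i\}$ with $F\subset\bigcup\frac12R_i$ and $\sum1_{2R_i}\leq C$. There are also nonnegative $\chi_i\in C_c^\infty(R_i)$ and $\xi_i\in C^\infty_c(2R_i)$ such that
\[
\|\chi_i\|_{R_i}+\|\xi_i\|_{R_i}\leq C,\qquad \xi_i\geq c\ \text{ on }\tfrac32R_i,\qquad \sum\chi_i^2\leq1,\qquad\sum\xi_i^2\leq1,
\]
and both sums equal $1$ on $F$. The constants depend only on $C_0$.
\end{lemma}
\begin{proof}
Choose each new center in $F$ outside the previous sets $\frac12R_i$. By comparability, the sets $cR_i$ are disjoint. This gives the bounded overlap, and the process ends because $F$ is compact. Take rescaled bumps $\psi_i\in C_c^\infty(R_i)$ equal to $1$ on $\frac12R_i$. Put $\chi_i=\psi_i\,m(\sum\psi_k^2)^{-1/2}$, where $m$ is smooth, $m(s)\geq\max\{s,\frac12\}$ and $m(s)=s$ for $s\geq1$. The $\xi_i$ are built in the same way from bumps equal to $1$ on $\frac32R_i$.
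\end{proof}

\section{Existence of a weak solution}
\begin{definition}\label{Def}
Measurable functions $\alpha\in[0,1]$, $\rho_\pm\geq0$, $u$ and $\vt>0$ form a \emph{bounded energy weak solution} of \eqref{BNS} if the following hold.
\begin{enumerate}
\item They have the regularity
\begin{gather*}
\alpha,\rho,z\in C_wL^{5/3},\qquad \Sigma u\in C_wL^{5/4},\qquad u\in L^2(0,T;X^{1,2}),\\
\Sigma|u|^2,\ \Theta\in L^\infty L^1,\qquad \log\vt,\ \vt^{\beta/2}\in L^2W^{1,2}.
\end{gather*}
\item $\alpha$ satisfies \eqref{TrW} with datum $\alpha_0$. For $r\in\{\rho,z\}$ and $\phi\in C^1_c([0,T)\times\overline\Omega)$,
\[
\int_{Q_T}r(\tder\phi+u\cdot\nabla\phi)=-\int_\Omega r_0\phi(0).
\]
\item For $\varphi\in C^1_c([0,T)\times\overline\Omega;\eR^3)$ with $\varphi(t)\in\mathcal V$,
\[
\int_{Q_T}\Sigma u\cdot\tder\varphi+(\Sigma u\otimes u+\mathcal P\mathbb I-\mathbb S):\nabla\varphi=-\int_\Omega\Sigma_0u_0\cdot\varphi(0).
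\]
\item $\int_\Omega(\frac12\Sigma|u|^2+\mathcal E)(t)=\int_\Omega(\frac12\Sigma_0|u_0|^2+\mathcal E_0)$ for a.a. $t$.
\item There is a finite measure $\sigma\geq\sigma_0$ on $\overline{Q_T}$ such that, for $\phi\in C^1_c([0,T)\times\overline\Omega)$,
\[
\int_{Q_T}\Big(\mathcal S(\tder\phi+u\cdot\nabla\phi)-\frac{\kappa(\vt)}\vt\nabla\vt\cdot\nabla\phi\Big)+\langle\sigma,\phi\rangle=-\int_\Omega\mathcal S_0\phi(0).
\]
\end{enumerate}
\end{definition}
This is the notion used in \cite{KN}, except that the Sobolev regularity of the temperature is stated in the form given by the entropy balance. It includes $\vt\in L^2W^{1,2}$ when $\beta\geq2$.

We first state the determinant estimate. Coordinates in $\eR^4$ are numbered $0,\dots,3$, $J=\diag(0,1,1,1)$, and $\langle\cdot\rangle_D$ is the mean over $D$.

\begin{theorem}\label{Thm:Det}
Let $\gamma\geq1$ and $1\leq r\leq q<\infty$ satisfy
\[
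s:=\frac{1+1/\gamma}{3q}+\frac2{3r}<1 .
\]
Let $U\subset\eR^4$ be open, let $A\in L^1(U)$ be a field of symmetric $4\times4$ matrices, and let $\Pi\in L^1(U)$, $G\in L^q(U)$, $K\in L^r(U)$ be nonnegative. Assume that
\begin{gather}
\Pi J\leq A,\qquad A:J\leq C_0\Pi+K,\qquad G+A_{00}^\gamma\leq C_0\Pi,\label{Cone}\\
\int_UA:D^2\Phi=\int_UGJ:D^2\Phi\qquad\text{for all }\Phi\in C^\infty_c(U).\label{DD}
\end{gather}
Then for every ball $B$ with $\overline{4B}\subset U$,
\[
\big\langle(\det A)^{1/3}\big\rangle_B\leq C(\gamma,q,r,C_0)\Big(\langle|A|\rangle_{4B}^{4/3}+\langle1+G^q+K^r\rangle_{4B}^s\Big).
\]
\end{theorem}

\begin{theorem}\label{Thm:BN}
Let $T>0$, let $\Omega\subset\eR^3$ be a bounded domain of class $C^2$, and assume the hypotheses of Section~\ref{Sec:Hyp}. Then, for either boundary condition, \eqref{BNS} has a bounded energy weak solution, and $\Sigma\in L^2_{loc}(Q_T)$.
\end{theorem}

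\begin{theorem}\label{Thm:Bar}
Let $T,\Omega$ be as above, let $\gamma_\pm\geq\frac53$, and let $\mu>0$, $\eta\geq0$ be constants. Put
\[
\mathcal P=\rho^{\gamma_+}+z^{\gamma_-},\qquad \mathcal E=\frac{\rho^{\gamma_+}}{\gamma_+-1}+\frac{z^{\gamma_-}}{\gamma_--1}.
\]
For all data $\rho_0,z_0\geq0$, $u_0$ of finite energy and positive total mass there are $0\leq\rho,z\in C_wL^{5/3}$ and $u\in L^2(0,T;X^{1,2})$ that satisfy the continuity and momentum equations of Definition~\ref{Def} and, for a.a. $t$,
\[
\int_\Omega(\tfrac12\Sigma|u|^2+\mathcal E)(t)+\int_0^t\!\!\int_\Omega\mathbb S:\nabla u\leq\int_\Omega(\tfrac12\Sigma_0|u_0|^2+\mathcal E_0).
\]
\end{theorem}

\begin{remark}
The choice $q=2$, $r=1$ is allowed for every $\gamma>1$. Apply Theorem~\ref{Thm:Det} to the tensor \eqref{Tensor} with $G=C|\nabla u|$. It follows that every finite energy weak solution of the isentropic Navier--Stokes equations with constant viscosities has its density in $L^{\gamma+1/3}_{loc}$.
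\end{remark}

\section{Proof of Theorem~\ref{Thm:Det}}
The letters in this section are unrelated to the constitutive functions. The first two subsections concern a smooth convex function $\Psi$ on $\eR^4$. A \emph{cell} is an ellipsoid $R$ together with a number $h_R>0$ such that $|\Psi-\ell|\leq h_R$ on $4R$ for some affine $\ell$. We put $M_R=h_Rg_R$.

By an affine change of variables, subtraction of $\ell$ and division by $h_R$, a cell can be \emph{normalized}: $R=B_1$, $M_R=\mathbb I$ and $|\Psi|\leq1$ on $B_4$. Then $|\nabla\Psi|\leq2$ on $\overline{B_3}$. In particular, every cell satisfies
\begin{equation}\label{MA}
\int_R\det D^2\Psi=|\nabla\Psi(R)|\leq Ch_R^4/|R|.
\end{equation}

\subsection{Smoothing on a cell}
We use the logarithmic Laplace transform. The slow variation of its Hessian is the self-concordance property known from \cite{BE}.

\begin{lemma}\label{Lem:Sm}
For a cell $R$ and $\eta\in(0,1]$ there is a smooth convex function $\Psi^\eta$, with Hessian $H$, that has the following properties.
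\begin{enumerate}
\item $H\leq C\eta^{-1}M_R$, and $|\Psi^\eta-\Psi|\leq C\eta^{1/2}h_R$ on $2R$.
\item If $X\in2R$, $g_R(v,v)\leq1$ and $H(X)(v,v)\leq c_1\eta h_R$, then
\[
cH(X)\leq H(X+v)\leq CH(X),\qquad|\Psi(X+v)-\Psi(X)-\nabla\Psi^\eta(X)\cdot v|\leq C\eta h_R .
\]
\item If $\zeta\in C^\infty_c(2R)$ and $Z=C\eta^{1/2}\|\zeta\|_R^2M_R1_{2R}$, then
\[
\tfrac12\zeta^2H-Z\leq D^2\big[\zeta^2(\Psi^\eta-\Psi)\big]+\zeta^2D^2\Psi\leq\tfrac32\zeta^2H+Z .
\]
\end{enumerate}
All constants are absolute.
\end{lemma}
\begin{proof}
Normalize the cell and define
\begin{gather*}
\Psi^*(Y)=\max_{|X|\leq3}(X\cdot Y-\Psi(X)),\qquad \hat\Psi(X)=\max_{|Y|\leq2}(X\cdot Y-\Psi^*(Y)),\\
\Psi^\eta(X)=\eta\log\int_{B_2}e^{(X\cdot Y-\Psi^*(Y))/\eta}\,\mathrm dY .
\end{gather*}
The function $\hat\Psi$ is convex and equals $\Psi$ on $\overline{B_3}$. For $|X|\leq3$ the exponent is $6/\eta$-Lipschitz in $Y$, so $|\Psi^\eta-\Psi|\leq C\eta(1+|\log\eta|)$. The probability measure proportional to the integrand is log-concave. Its mean is $\nabla\Psi^\eta(X)$ and its covariance is $\eta H(X)\leq4\mathbb I$. This proves (1).

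Fix $X\in B_2$ and substitute $Y=\nabla\Psi^\eta(X)+(\eta H(X))^{1/2}w$. The density $\nu(w)$ is log-concave, centered and has covariance $\mathbb I$. Every such density on $\eR^4$ satisfies
\[
c\,1_{\{|w|\leq c\}}\leq\nu(w)\leq Ce^{-c|w|}
\]
with absolute constants, see \cite[Section 5]{LV}. Replacing $X$ by $X+v$ multiplies $\nu$, up to normalization, by $e^{\xi\cdot w}$, where $|\xi|^2=H(X)(v,v)/\eta$. If $|\xi|^2\leq c_1:=c^2/4$, the new density obeys bounds of the same form, so its covariance is comparable to $\mathbb I$. For the same $v$,
\[
|\hat\Psi(X+v)-\Psi(X)-\nabla\Psi^\eta(X)\cdot v|=\eta\Big|\log\frac{\sup\nu e^{\xi\cdot w}}{\sup\nu}\Big|\leq C\eta .
\]
This proves (2). The last bound does not require $|v|\leq1$. By convexity of $\hat\Psi$ and homogeneity it gives
\[
|\nabla(\Psi^\eta-\Psi)(X)\cdot v|^2\leq C\eta H(X)(v,v)\qquad\text{for all }v.
\]
Hence the mixed term in the Leibniz formula satisfies
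\[
4|\zeta|\,|\nabla\zeta\cdot v|\,|\nabla(\Psi^\eta-\Psi)\cdot v|\leq\tfrac12\zeta^2H(v,v)+C\eta|\nabla\zeta|^2|v|^2 .
\]
The term $(\Psi^\eta-\Psi)D^2\zeta^2$ is bounded by (1), and (3) follows.
\end{proof}

\subsection{Splitting a cell}
\begin{lemma}\label{Lem:Split}
Let $N$ be larger than an absolute constant. Every cell $R$ has a finite family of cells $R'$, called its children, together with nonnegative $\chi_{R'}\in C_c^\infty(R')$ and a function $\Phi\in C_c^\infty(2R)$, such that
\begin{enumerate}
\item $\sum1_{2R'}\leq C1_{2R}$, $\ \sum|R'|\leq C|R|/N$, $\ g_{R'}\geq g_R$ and $2M_R\leq M_{R'}\leq CN^3M_R$;
\item $\|\chi_{R'}\|_{R'}\leq C$ and $\sum\chi_{R'}^2\leq1$, and at each point of $R$ either $\sum\chi_{R'}^2=1$ or $D^2\Psi\leq NM_R$;
\item $c\sum M_{R'}1_{2R'}-CM_R\leq D^2\Phi\leq CN^3M_R$.
\end{enumerate}
The constants are absolute. There are no children if $D^2\Psi\leq M_R$ on $2R$.
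\end{lemma}
\begin{proof}
Normalize $R$ and put $F=\{X\in\overline{B_2}:\Delta\Psi\geq N\}$. Let $O\supset F$ be the open set where the Hardy--Littlewood maximal function of $1_{B_3}\Delta\Psi$ exceeds $N/2$. Since $\int_{B_3}\Delta\Psi\leq C$, we have $|O|\leq C/N$. Apply Lemma~\ref{Lem:Cov} to the balls with center $X\in F$ and radius $\frac18\dist(X,\partial O)$. This gives balls $Q_i$ of radii $l_i\leq CN^{-1/4}$ and functions $\chi_i,\xi_i$.

The ball $16Q_i$ lies in $B_3$ and contains a point outside $O$. So the mean of $|D^2\Psi|\leq\Delta\Psi$ over it is at most $CN$. Apply the Poincar\'e inequality twice, and recall that the $L^1$ norm of a convex function on a ball controls its supremum norm on the half ball. We find that $Q_i$ is a cell with $h_i=CNl_i^2$ and $M_{Q_i}=CN\mathbb I$. Let $\Psi_i$, with Hessian $H_i\leq CN^3\mathbb I$, be given by Lemma~\ref{Lem:Sm} for this cell and $\eta=N^{-2}$.

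Put $\Phi_0=\Psi+\sum\xi_i^2(\Psi_i-\Psi)$. By Lemma~\ref{Lem:Sm},
\[
|\Phi_0|\leq C\quad\text{and}\quad D^2\Phi_0\geq\tfrac12\sum\xi_i^2H_i-C\mathbb I\quad\text{on }B_3,\qquad D^2\Phi_0\leq CN^3\mathbb I\quad\text{on }B_2 .
\]
The upper bound holds because $(1-\sum\xi_i^2)D^2\Psi\leq N\mathbb I$ on $B_2$. Being bounded and semiconvex, $\Phi_0$ satisfies $|\nabla\Phi_0|\leq C$ on $B_2$. Let $\Phi$ be the product of $\Phi_0$ and a fixed cutoff in $C_c^\infty(B_2)$ equal to $1$ on $B_{3/2}$.

Now consider only those $Q_i$ that meet $B_1$. For them $2Q_i\subset B_{3/2}$. For $X\in\overline{Q_i}$ define the ellipsoid $R'$ centered at $X$ by
\[
h_{R'}=C\eta h_i,\qquad M_{R'}=h_{R'}g_{R'}=C'(H_i(X)+\mathbb I),
\]
with $C$ from Lemma~\ref{Lem:Sm}(2). Fix $C'\geq2$ so large that $X+v\in4R'$ implies $(H_i(X)+\mathbb I)(v,v)\leq c_1\eta h_i$. Since $\eta h_i=Cl_i^2/N$, for large $N$ this gives $|v|<l_i/2$, and so $4R'\subset\frac32Q_i$. By Lemma~\ref{Lem:Sm}(2), these ellipsoids are cells and satisfy the hypothesis of Lemma~\ref{Lem:Cov} on $\overline{Q_i}$. That lemma selects finitely many of them, with functions $\chi'_{R'}\in C_c^\infty(R')$. The selected cells, for all such $i$, are the children, and $\chi_{R'}=\chi_i\chi'_{R'}$.

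Properties (1) and (2) follow from the construction, since all $2R'$ lie in $O$. The children belonging to $Q_i$ satisfy $\sum M_{R'}1_{2R'}\leq C\xi_i^2H_i+C1_{2Q_i}\mathbb I$, which gives (3).
\end{proof}

\subsection{The best constant}
Conditions \eqref{Cone} and \eqref{DD} are preserved by mollification. By Fatou's lemma we may thus assume that all fields are smooth near $\overline{4B}$. Put $f=(\det A)^{1/3}$ and $W=1+G^q+K^r$. For ellipsoids with $2R\subset4B$ define
\[
\mathsf p(R)=|R|^{1/3}\Big(\int_{2R}A:g_R\Big)^{4/3},\qquad \mathsf w(R)=|R|\langle W\rangle_{2R}^s,\qquad \mathsf d(R)=|R|\big(\det\langle A\rangle_{2R}\big)^{1/3}.
\]
For a number $\Lambda\geq1$ to be chosen, let $C_*$ be the least constant such that
\begin{equation}\label{Best}
\int_{\frac12R}f\leq C_*\big(\mathsf p(R)+\Lambda\mathsf w(R)\big)\qquad\text{whenever }2R\subset4B.
\end{equation}
It is finite, since $f$ is bounded and $W\geq1$. The theorem is the case $R=2B$, once $\Lambda$ and $C_*$ are bounded in terms of $\gamma,q,r,C_0$. Below, $C$ does not depend on $N$ or $\Lambda$, and $C_N$ does not depend on $\Lambda$.

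Inequality \eqref{Best} improves itself on ellipsoids whose shape does not match the mean of $A$.

\begin{lemma}\label{Lem:Slice}
For every $R$ with $2R\subset4B$,
\begin{equation}\label{Slice}
\int_Rf\leq CC_*\big(\mathsf p(R)^{7/8}\mathsf d(R)^{1/8}+\Lambda\mathsf w(R)\big).
\end{equation}
If $\int_{2R}GJ:g_R>\theta\int_{2R}A:g_R$ for some $\theta\in(0,1]$, then $\mathsf d(R)\leq C\theta^{-4/3}\mathsf w(R)$.
\end{lemma}
\begin{proof}
All means are taken over $2R$. If $\det\langle A\rangle=0$, then $f=0$ on $R$ and there is nothing to prove. Otherwise, let $a$ be the trace and $aL^{-2}$ the least eigenvalue of $g_R^{1/2}\langle A\rangle g_R^{1/2}$, and let $\nu$ be a corresponding unit eigenvector. Then $\det\langle A\rangle\det g_R\geq a^4L^{-8}$. Since $\det g_R=c|R|^{-2}$, this means $\mathsf d(R)\geq cL^{-8/3}\mathsf p(R)$. Put
\[
g'=64\,g_R^{1/2}\big(\mathbb I+(L^2-1)\nu\otimes\nu\big)g_R^{1/2},
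\]
so that $\langle A\rangle:g'\leq128a$. By Lemma~\ref{Lem:Cov}, $R$ is covered by sets $\frac12R_i$ with $g_{R_i}=g'$ and $\sum1_{2R_i}\leq C1_{2R}$. Since $|R_i|=c|R|/L$,
\[
\sum\mathsf p(R_i)\leq C(|R|/L)^{1/3}\Big(\int_{2R}A:g'\Big)^{4/3}\leq CL^{-1/3}\mathsf p(R)\leq C\mathsf p(R)^{7/8}\mathsf d(R)^{1/8}.
\]
H\"older's inequality gives $\sum\mathsf w(R_i)\leq C\mathsf w(R)$. Summing \eqref{Best} over $i$ proves \eqref{Slice}.

For the second claim write $\langle A\rangle=a_0(1,w)\otimes(1,w)+\diag(0,\mathbb M)$ with $a_0=\langle A_{00}\rangle$, and let $m_1$ be the least eigenvalue of the $3\times3$ matrix $\mathbb M$. By \eqref{Cone}, $m_1\geq\langle\Pi\rangle$. Since $\langle A\rangle\geq m_1J$, the assumption gives $m_1\leq\langle G\rangle/\theta$. Also $a_0^\gamma\leq C_0\langle\Pi\rangle$ and $\operatorname{tr}\mathbb M\leq C_0\langle\Pi\rangle+\langle K\rangle$. Therefore
\[
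\det\langle A\rangle\leq a_0m_1(\operatorname{tr}\mathbb M)^2\leq C\Big(\frac{\langle G\rangle}\theta\Big)^{1+1/\gamma}\Big(\frac{\langle G\rangle}\theta+\langle K\rangle\Big)^2\leq C\theta^{-4}\langle W\rangle^{3s}.\qedhere
\]
\end{proof}

\subsection{The tree of cells}
Fix $R_0$ with $2R_0\subset4B$ and $m_0:=\int_{\frac12R_0}f>0$. As in \cite{Se}, we use optimal transport. Let $\tilde f=(f+\langle f\rangle_{\frac12R_0})1_{\frac12R_0}$. By \cite{Br} and \cite[Theorem 4.4]{Mc}, there is a convex function on $\eR^4$ whose gradient takes values in the closed ellipsoid $\{g_{R_0}^{-1}(Y,Y)\leq k^2\}$ of volume $2m_0$, and whose pointwise Hessian has determinant $\tilde f$ a.e. in $\frac12R_0$.

Mollify this function at a small scale and multiply it by an absolute constant. The function $\det^{1/4}$ is concave and monotone on positive semidefinite matrices, and $\tilde f$ is uniformly continuous and bounded away from zero on $\frac12R_0$. We thus obtain a smooth convex $\Psi$, vanishing at the center of $R_0$, with
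\[
\det D^2\Psi\geq f\ \text{ on }\tfrac12R_0,\qquad|\Psi|\leq h_{R_0}:=C(m_0|R_0|)^{1/4}\ \text{ on }4R_0 .
\]
So $R_0$ is a cell. The arithmetic--geometric mean inequality gives
\begin{equation}\label{AG}
A:D^2\Psi\geq4(\det A\,\det D^2\Psi)^{1/4}\geq4f\qquad\text{on }\tfrac12R_0 .
\end{equation}
For a cell $R$ put
\[
e(R)=\int_{2R}A:M_R,\qquad v(R)=\int_{2R}GJ:M_R\leq C_0e(R),\qquad m(R)=\int_{R\cap\frac12R_0}f .
\]
By \eqref{MA} and the choice of $h_{R_0}$,
\begin{equation}\label{mpe}
m(R)^{1/4}\mathsf p(R)^{3/4}\leq Ce(R),\qquad e_0:=e(R_0)\leq Cm_0^{1/4}\mathsf p(R_0)^{3/4}.
\end{equation}
Insert the function $\Phi$ of Lemma~\ref{Lem:Split} into \eqref{DD}. Together with part (1) of that lemma and H\"older's inequality, this shows that the children of $R$ satisfy
\begin{equation}\label{Kids}
\sum e(R')\leq C_1e(R)+K_Nv(R),\qquad\sum v(R')\leq K_Nv(R),\qquad\sum\mathsf w(R')\leq C_1N^{s-1}\mathsf w(R).
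\end{equation}
Here $K_N=CN^3$, and $C_1\geq2$ is absolute. Set
\[
\eta_j=(4C_1^3)^{-2j},\qquad\theta_j=K_N^{-1}(4C_1)^{-j}\eta_j .
\]
The cell $R_0$ forms generation $0$ and is split into its children. A cell $R$ of generation $j\geq1$ is \emph{stopped} if $v(R)>\theta_je(R)$, and is \emph{split} otherwise. The tree is finite, because $M_R\geq2^jM_{R_0}$ and $D^2\Psi$ is bounded on $2R_0$. Let $e_j$ and $\mathsf w_j$ be the sums of $e$ and $\mathsf w$ over generation $j$. By \eqref{Kids},
\begin{equation}\label{Gen}
e_j\leq C_N(2C_1)^je_0,\qquad \mathsf w_j\leq(C_1N^{s-1})^j\mathsf w(R_0).
\end{equation}

Let $\zeta_{R_0}\in C_c^\infty(R_0;[0,1])$ be a rescaled bump equal to $1$ on $\frac12R_0$, and put $\zeta_{R'}=\zeta_R\chi_{R'}$ for each child $R'$ of $R$. Since $g_{R'}\geq g_R$, we have $\|\zeta_R\|_R\leq C_1^{j+1}$ in generation $j$, provided $C_1$ was chosen large enough. Telescoping gives
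\[
\psi:=\zeta_{R_0}^2-\sum_{R\text{ stopped}}\zeta_R^2=\sum_{R\text{ split}}\zeta_R^2\Big(1-\sum_{R'}\chi_{R'}^2\Big)\geq0.
\]
By Lemma~\ref{Lem:Split}(2), $\psi D^2\Psi\leq N\sum_{R\text{ split}}M_R1_R$. For a stopped cell $R$ of generation $j=j(R)$, let $\Psi_R$ be given by Lemma~\ref{Lem:Sm} with $\eta=\eta_j$. We test \eqref{DD} with
\[
\Phi=\zeta_{R_0}^2\Psi+\sum_{R\text{ stopped}}\zeta_R^2(\Psi_R-\Psi).
\]
By Lemma~\ref{Lem:Sm},
\begin{align*}
D^2\Phi&\geq\psi D^2\Psi-CM_{R_0}1_{R_0}-C\sum_{R\text{ stopped}}(4C_1)^{-j}M_R1_{2R},\\
D^2\Phi&\leq CN\sum_{R\text{ split}}M_R1_R+C\sum_{R\text{ stopped}}\eta_j^{-1}M_R1_{2R}.
\end{align*}
The main term $\psi D^2\Psi$ loses no constant from one generation to the next. This is what gives the endpoint exponent. By \eqref{Gen}, the negative terms in the first line contribute at most $C_Ne_0$ when paired with $A$. In the second line we use \eqref{Kids} to charge each stopped cell to its parent, which was split:
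\[
\int GJ:D^2\Phi\leq C_N\sum_{R\text{ split}}\eta_{j(R)}^{-1}v(R)\leq C_N\Big(e_0+\sum_{j\geq1}\eta_j^{-1}\theta_je_j\Big)\leq C_Ne_0 .
\]
Hence $\int\psi A:D^2\Psi\leq C_Ne_0$, and \eqref{AG} yields
\begin{equation}\label{Main}
m_0\leq C_Ne_0+\sum_{R\text{ stopped}}m(R).
\end{equation}

\subsection{Absorption of the stopped cells}
Let $\tau\in(0,1)$ and $\tau_j=\tau(4C_1)^{-2j}$. For a stopped cell of generation $j$, Lemma~\ref{Lem:Slice} and Young's inequality give
\[
m(R)\leq C_*\tau_j\mathsf p(R)+CC_*\big(\Lambda+\tau_j^{-7}\theta_j^{-4/3}\big)\mathsf w(R).
\]
If the first term is the larger one, then $m(R)\leq C(C_*\tau_j)^{3/4}e(R)$ by \eqref{mpe}. Moreover $\tau_j^{-7}\theta_j^{-4/3}\leq C_N\tau^{-7}C_2^j$ with an absolute $C_2\geq1$. So \eqref{Gen} and \eqref{Main} imply
\[
m_0\leq C_N\big(1+(C_*\tau)^{3/4}\big)e_0+CC_*(\Lambda+C_N\tau^{-7})\,\mathsf w(R_0)\sum_{j\geq1}(C_1C_2N^{s-1})^j .
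\]
Since $s<1$, we can fix $N$ so that $C$ times the series is at most $\frac18$. By \eqref{mpe} and Young's inequality,
\[
m_0\leq C_N(1+C_*\tau)\,\mathsf p(R_0)+\tfrac14C_*(\Lambda+C_N\tau^{-7})\,\mathsf w(R_0),
\]
with some $C_N\geq1$. Choose $\tau=1/(2C_N)$ and $\Lambda=C_N\tau^{-7}$. As $R_0$ was arbitrary, $C_*\leq C_N+\frac12C_*$. This proves Theorem~\ref{Thm:Det}.\qed

\section{Proof of Theorem~\ref{Thm:BN}}\label{Sec:BN}
\subsection{Initial data regularization}
Let $X_l\subset\mathcal V$ be increasing finite dimensional spaces whose union is dense in $\mathcal V$ for the $C^1$ norm. The eigenfunctions of the Neumann Laplacian belong to $W^{2,s}(\Omega)$ for all $s<\infty$, hence to $C^1(\overline\Omega)$, and their span is dense in every $W^{1,s}(\Omega)$.

Let $y_0$ be the initial label and let $j$ be large. Outside the set $\{y_0\in\mathcal Y_j,\ \Sigma_0+|u_0|+|\log\vt_0|\leq j\}$ replace the data $(\Sigma_0,u_0,\vt_0,y_0)$ by $(0,0,1,y_*)$. Call the resulting density $\Sigma_{0,j}$. Then approximate
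\begin{itemize}
\item the velocity in $L^2$ by $u_{0,j}\in\bigcup X_l$;
\item the temperature in $L^2$ by $\vt_{0,j}\in Y_j$ with $|\log\vt_{0,j}|\leq j+1$, where the spaces $Y_j$ are increasing and spanned by the first $m_j\geq j$ eigenfunctions;
\item the label uniformly by a simple function $y_{0,j}$, whose values are among those of the label and which lies in $\mathcal Y_L$ exactly where the label does, for each integer $L\leq j$.
\end{itemize}
We have $\mathfrak g(y_0)\Sigma_0\in L^1$ by \eqref{Mix}, and $\mathfrak g$ is continuous on $\mathcal Y_j$. If the approximations are fine enough, then the data $\Sigma$, $\Sigma y$, $\Sigma|y|^2$, $\Sigma u$, $\Sigma|u|^2$, $\mathcal E$, $\mathcal S$ converge in $L^1(\Omega)$ as $j\to\infty$, and
\begin{equation}\label{Tight0}
\lim_{L\to\infty}\sup_j\int_{\{y_{0,j}\notin\mathcal Y_L\}}\mathfrak g(y_{0,j})\Sigma_{0,j}=0 .
\end{equation}
Fix $\Gamma=\max\{50,2\gamma_\pm\}$ and choose $\delta=\delta_j>0$ with $\delta\int_\Omega(1+\Sigma_{0,j}^\Gamma+\vt_{0,j}^{-4})\leq1/j$.

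Let $y^1,\dots,y^M$ be the values of $y_{0,j}$, and put $r_{i,0}=\Sigma_{0,j}1_{\{y_{0,j}=y^i\}}$. We choose smooth positive functions $r_{i,0,\ve}$, constant near $\partial\Omega$, that converge to $r_{i,0}$ boundedly and a.e. as $\ve\to0$.

\subsection{The regularized system}
Fix $j$. The unknowns are $\mathbf r=(r_1,\dots,r_M)$, $u$ and $\vt$, and $\Sigma=\sum r_i$. For $f\in\{\mathcal P,\mathcal E,\mathcal S,\Theta\}$ put
\[
\tilde f(\mathbf r,\vt)=f(0,\vt,y_*)+\sum_i\big(f(r_i,\vt,y^i)-f(0,\vt,y_*)\big).
\]
These functions obey \eqref{Mix} with $\mathfrak g=1$, with $\mathcal H$ replaced by $\sum_i\mathcal H(r_i,y^i)\leq C(1+\Sigma^{\Gamma/2})$, and with constants depending on $j$. Let
\[
p=\tilde{\mathcal P}+\delta\Sigma^\Gamma,\qquad E=\tilde{\mathcal E}+\tfrac\delta{\Gamma-1}\Sigma^\Gamma,\qquad S=\tilde{\mathcal S},\qquad F=E-\vt S .
\]
By hypothesis (3), $F$ is of class $C^2$ for positive arguments and is convex in $\mathbf r$. Moreover $\partial_\vt F=-S$, $\partial_\vt S>0$ and $p=\mathbf r\cdot\partial_{\mathbf r}F-F$.

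We look for $u(t)\in X_l$ and $0<\vt(t)\in Y_j$ such that, for all $\varphi\in X_l$ and $\phi\in Y_j$,
\begin{gather}
\tder r_i+\dvr(r_iu)=\ve\Delta r_i,\qquad\nabla r_i\cdot n|_{\partial\Omega}=0,\label{G1}\\
\ddt\int_\Omega\Sigma u\cdot\varphi=\int_\Omega(\Sigma u\otimes u+p\mathbb I-\mathbb S-\ve u\otimes\nabla\Sigma):\nabla\varphi,\label{G2}\\
\ddt\int_\Omega(S-\delta\vt^{-4})\phi=\int_\Omega\Big(Su-\frac\kappa\vt\nabla\vt\Big)\cdot\nabla\phi+\ve\int_\Omega S\Delta\phi+\int_\Omega\sigma\phi .\label{G3}
\end{gather}
The data are $(r_{i,0,\ve},u_{0,j},\vt_{0,j})$, we write $(\nabla\varphi)_{ik}=\partial_k\varphi_i$, and
\[
\sigma=\sigma_0+\delta\vt^{-5}+\frac\ve\vt\mathcal Q,\qquad\mathcal Q=\partial^2_{\mathbf r}F(\nabla\mathbf r,\nabla\mathbf r)+\partial_\vt S|\nabla\vt|^2\geq\delta\Gamma\Sigma^{\Gamma-2}|\nabla\Sigma|^2 .
\]

\subsection{Solvability and the Faedo--Galerkin limit}
Let $(u,\vt)\in C([0,\tau];X_l\times Y_j)$ stay close to the initial value. By maximal regularity \cite[Section 10.14]{FN}, \eqref{G1} has a unique solution in $W^{1,s}(0,\tau;L^s)\cap L^s(0,\tau;W^{2,s})$ for every finite $s$. It depends continuously on $u$ and is H\"older continuous in time with values in $C^1(\overline\Omega)$. By the maximum principle it is bounded above and away from zero in terms of $\int_0^\tau\|\dvr u\|_\infty$.

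Integrate the right hand sides of \eqref{G2} and \eqref{G3} in time. The quantities differentiated on the left, viewed as maps $X_l\to X_l^*$ and $Y_j\to Y_j^*$, have positive definite derivatives in $u$ and $\vt$ respectively. They can thus be inverted near the initial value. For small $\tau$ this defines a continuous compact map of a closed ball into itself, and Schauder's theorem gives a local solution.

The relation $\mathrm dE=\vt\,\mathrm dS+\partial_{\mathbf r}F\cdot\mathrm d\mathbf r$ gives
\[
\tder E+\dvr(Eu)+p\dvr u=\vt(\tder S+\dvr(Su))+\ve\,\partial_{\mathbf r}F\cdot\Delta\mathbf r.
\]
Integration by parts gives $\int_\Omega(\partial_{\mathbf r}F\cdot\Delta\mathbf r+S\Delta\vt)=-\int_\Omega\mathcal Q$. Taking $\varphi=u$ and $\phi=\vt$, we obtain
\begin{equation}\label{G4}
\ddt\int_\Omega\Big(\tfrac12\Sigma|u|^2+E-\tfrac43\delta\vt^{-3}\Big)=\delta\int_\Omega\vt^{-4}.
\end{equation}
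Subtract \eqref{G3} with $\phi=1$, and use \eqref{Mix} and $\vt^{-4}\leq\frac12\vt^{-5}+C$. This yields
\begin{equation}\label{Est}
\sup_t\int_\Omega\big(\Sigma|u|^2+\tilde\Theta+\delta\Sigma^\Gamma+\delta\vt^{-4}\big)+\|\sigma\|_{\mathcal M}\leq C,
\end{equation}
where $\|\sigma\|_{\mathcal M}$ is the total mass in space and time, and $C$ is independent of $l$ and $\ve$.

By Lemma~\ref{Lem:Korn}, $u$ is bounded in $L^2W^{1,2}$. Since $Y_j$ is finite dimensional, $\vt$ is uniformly Lipschitz in $x$. Hence $\int_\Omega\vt^{-4}\geq c/\min\vt$, and
\begin{equation}\label{TB}
c_j\leq\vt\leq C_j,\qquad|\nabla\vt|\leq C_j .
\end{equation}
For fixed $l$, the $r_i$ therefore stay bounded above and away from zero, and $u$ stays bounded in $X_l$. The solution extends to $[0,T]$.

From \eqref{G1} and the convexity of $|\mathbf r|^2/\Sigma$ and $\Sigma\log\Sigma$ we also get
\begin{equation}\label{Ren}
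\begin{gathered}
\ve\int_{Q_T}|\nabla\mathbf r|^2\leq C_j,\qquad\int_\Omega\frac{|\mathbf r|^2}\Sigma(t)\leq\int_\Omega\frac{|\mathbf r|^2}\Sigma(0),\\
\int_\Omega\Sigma\log\Sigma\,(t)+\int_0^t\!\!\int_\Omega\Sigma\dvr u\leq\int_\Omega\Sigma\log\Sigma\,(0).
\end{gathered}
\end{equation}

Let $l\to\infty$. By the Aubin--Lions lemma, $\mathbf r_l\to\mathbf r$ a.e. The identity
\[
\|\Sigma(t)\|_2^2+2\ve\int_0^t\|\nabla\Sigma\|_2^2=\|\Sigma(0)\|_2^2-\int_0^t\!\!\int_\Omega\Sigma^2\dvr u
\]
holds for the sequence and for the limit, so $\nabla\Sigma_l\to\nabla\Sigma$ in $L^2(Q_T)$. The bound on $\mathcal Q$ shows that $\Sigma_l^{\Gamma/2}$ is bounded in $L^\infty L^2\cap L^2W^{1,2}$. Hence $p_l$ and $E_l$ are bounded in $L^{5/3}(Q_T)$.

By \eqref{G3} and Helly's theorem, the projections of $S_l-\delta\vt_l^{-4}$ onto $Y_j$ converge for a.a. $t$. The map that sends $\vt\in Y_j$ to the projection of $S(\mathbf r(t),\vt)-\delta\vt^{-4}$ is strictly monotone, hence injective. By \eqref{TB}, $\vt_l(t)$ therefore converges in $Y_j$ for a.a. $t$.

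Finally, \eqref{G2} gives $\Sigma_lu_l\to\Sigma u$ in $C_wL^{5/4}$. As $L^{5/4}$ embeds compactly into $(W^{1,2})^*$, the convective term converges as well. The limit satisfies \eqref{G1}--\eqref{Ren} in the weak sense, with the initial data and for all $\varphi\in\mathcal V$. Here $\sigma$ is a measure, and $\sigma\geq\sigma_0+\delta\vt^{-5}$ by lower semicontinuity.

\subsection{The limit passages $\ve\to0$ and $j\to\infty$}
The two passages are treated together, and both sequences are indexed by $n$.

\emph{Passage} (A). Here $j$ is fixed and $\ve_n\to0$. As the label we use $y_n=\mathbf r_n/\Sigma_n$, which lies in the unit simplex, and we put $\mathfrak g=1$. The functions $p,E,S$ are continuous in $(\Sigma,\vt,y)$.

We will show that the limit solves \eqref{G1}--\eqref{G4} with $\ve=0$, and that at a.e. point at most one $r_i$ is positive. Giving the label $y^i$ to the set $\{r_i>0\}$, we then have $\tilde f=f(\Sigma,\vt,y)$, and
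\begin{equation}\label{Lab}
\Sigma\psi(y)=\sum_i\psi(y^i)r_i\ \text{ solves the continuity equation for every }\psi:\mathcal Y\to\eR .
\end{equation}

\emph{Passage} (B). Here we take the solutions produced by (A), with $j=n\to\infty$, $\ve_n=0$ and labels $y_n\in\mathcal Y$.

In both cases $\delta_\infty$ denotes the limit of $\delta$. It is positive in (A) and zero in (B).

\subsubsection{Uniform estimates}
Estimate \eqref{Est} is uniform in $n$. In (B) this follows by deriving it again from \eqref{G3} and \eqref{G4}, since \eqref{Mix} now applies with constants independent of $j$. Therefore $u_n$ and $\vt_n^{\beta/2}$ are bounded in $L^2W^{1,2}$, $\nabla\log\vt_n$ is bounded in $L^2(Q_T)$, and by interpolation $\vt_n$ is bounded in $L^{p_\beta}(Q_T)$.

We claim that $\log\vt_n$ is bounded in $L^2W^{1,2}$. In (A) this is \eqref{TB}. In (B) choose real numbers $\ell_\pm>s^0_\pm$ with $\int_\Omega(\mathcal S_0-\ell_+\rho_0-\ell_-z_0)>0$. This is possible because $s_\pm\geq s_\pm^0$ and the radiation entropy is positive. By \eqref{G3} and the conservation of both masses, $\mathcal S'_n=S_n-\ell_+\rho_n-\ell_-z_n$ satisfies $\int_\Omega\mathcal S'_n(t)\geq c$ for large $n$ and a.a. $t$.

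The functions $r(s_\pm-\ell_\pm)_+/(1+r^{\gamma_\pm})$ are continuous in $r\in[0,\infty]$ and decrease to zero as $\vt\downarrow0$. By Dini's theorem the convergence is uniform. So for each $\tau>0$ there is $\vt_*>0$ such that $\mathcal S'_n\leq\tau\Theta_n$ where $\vt_n\leq\vt_*$. Everywhere $\mathcal S'_n\leq C\Theta_n^\lambda$, and hence
\[
c\leq C\tau+C|\{\vt_n(t)>\vt_*\}|^{1-\lambda}.
\]
For small $\tau$ this and the $L^4$ bound give a set of measure at least $c$ on which $|\log\vt_n(t)|\leq C$. The Poincar\'e inequality proves the claim.

It follows that $m_n=\Sigma_nu_n$ is bounded in $L^\infty L^{5/4}$, and that $\Sigma_n|u_n|^2$ is bounded in $L^\infty L^1\cap L^1L^{15/14}\subset L^{16/15}(Q_T)$. The quantities $S_n$, $S_nu_n$ and $\kappa(\vt_n)\nabla\log\vt_n$ are bounded in $L^s(Q_T)$ for some $s>1$. This uses $\lambda+\frac16<1$, $\frac45+\frac16<1$ and $\beta<p_\beta$. Also $\int_\Omega p_n\leq C+C\int_\Omega\vt_n^\omega$ is equi-integrable in time. By the equations and the Arzel\`a--Ascoli theorem,
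\begin{gather*}
u_n\rightharpoonup u\ \text{ in }L^2W^{1,2},\qquad(\Sigma_n,\Sigma_ny_n)\to(\Sigma,v)\ \text{ in }C_wL^{5/3},\\
m_n\to\Sigma u\ \text{ in }C_wL^{5/4},\qquad m_n\otimes u_n\rightharpoonup\Sigma u\otimes u\ \text{ in }L^{16/15}(Q_T).
\end{gather*}
Both $\Sigma$ and $v$ solve the continuity equation up to the boundary.

\subsubsection{Square integrability of the density}
We show that $\Sigma\in L^2_{loc}(Q_T)$. In (A) this is clear. In (B), Young's inequality gives
\[
|\mathbb S_n|\leq C(1+\vt_n)|\nabla u_n|\leq\Pi_n:=\tfrac12(p_n+G_n),\qquad G_n=C(1+|\nabla u_n|^{4/3}),
\]
because $p_n\geq\frac b3\vt_n^4$. Put
\begin{equation}\label{Tensor}
A_n=\Sigma_n(1,u_n)\otimes(1,u_n)+\diag\big(0,(p_n+G_n)\mathbb I-\mathbb S_n\big).
\end{equation}
The continuity and momentum equations say that $A_n-G_nJ$ is divergence free in $(t,x)$, which gives \eqref{DD}. By \eqref{Mix}, conditions \eqref{Cone} hold with $\gamma=\frac53$ and $K=\Sigma_n|u_n|^2$. We may take $q=\frac32$ and $r=\frac{16}{15}$, and then
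\[
s=\tfrac{16}{45}+\tfrac58=\tfrac{353}{360}<1 .
\]
Since $(\det A_n)^{1/3}\geq\Sigma_n^{1/3}\Pi_n\geq c\Sigma_n^2$, Theorem~\ref{Thm:Det} bounds $\Sigma_n$ in $L^2_{loc}(Q_T)$.

\subsubsection{The boundary layer}
Let $\zeta$ be smooth and nondecreasing, with $\zeta(s)=s$ on $[0,1]$ and $\zeta$ constant on $[2,\infty)$. Test \eqref{G2} with $\zeta(d/h)\nabla d$, multiplied by a fixed cutoff that equals $1$ near $\partial\Omega$ and is supported where $d$ is $C^2$. This field is bounded and vanishes on $\partial\Omega$. Its gradient is $h^{-1}\zeta'(d/h)\nabla d\otimes\nabla d+O(1)$.

For $w\in W^{1,1}(\Omega)$ we have $\int_{\{d<2h\}}|w|\leq Ch\|w\|_{W^{1,1}}$. Both $|u_n|^2$ and $\vt_n^2$ are bounded in $L^1W^{1,1}$, the latter because $\nabla\vt^2=2\vt^2\nabla\log\vt$. By the Cauchy--Schwarz inequality, the integral of $|\mathbb S_n|+\ve_n|u_n||\nabla\Sigma_n|$ over $(0,T)\times\{d<2h\}$ is at most $Ch^{1/2}$. Consequently
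\begin{equation}\label{Layer}
\int_0^T\!\!\int_{\{d<h\}}\big(p_n+\Sigma_n(u_n\cdot\nabla d)^2\big)\leq Ch^{1/2}.
\end{equation}
Write $u_d=u\cdot\nabla d$. In the limit, the same bound holds for $\Sigma^{5/3}+\Sigma u_d^2$. Since $\Sigma|u_d|=(\Sigma^{5/3})^{1/2}(\Sigma u_d^2)^{1/6}(u_d^2)^{1/3}$, the inequalities of H\"older and Hardy give
\[
\frac1h\int_0^T\!\!\int_{\{d<h\}}\Sigma|u_d|\leq C\Big(\int_0^T\!\!\int_{\{d<h\}}\frac{u_d^2}{d^2}\Big)^{1/3}\to0 .
\]
Thus \eqref{Flux} holds.

\subsubsection{Equi-integrability of the pressure}
In (A) let $w_n=\Sigma_n$. In (B) let $w_n=B_k(\xi_n)$, where $B_k(s)=(s/(1+s/k))^{1/30}$ and $\xi_n$ is either $\Sigma_n$ or $\mathfrak g(y_n)\Sigma_n$. By \eqref{G1}, \eqref{Lab} and Lemma~\ref{Lem:DL},
\[
\tder w_n+\dvr(w_nu_n)=w_n'\dvr u_n+\ve_n\Delta w_n
\]
for some $0\leq w_n'\leq w_n$. The sequence $w_n$ is bounded in $L^\infty L^{50}$, uniformly in $k$. For $\phi\in C_c^\infty(Q_T)$ put
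\[
V_n=\mathfrak U[\phi w_n],\qquad f_n=w_n(\tder\phi+u_n\cdot\nabla\phi)+\phi w_n'\dvr u_n .
\]
We test \eqref{G2} with $\phi V_n$. This is justified by mollification, since $p_n\in L^{5/3}$ in (A) and $w_n\in L^\infty$ in (B). With all integrals taken over $Q_T$, the result is
\begin{equation}\label{Test}
\begin{split}
\int\phi^2p_nw_n-\int\phi\,\mathbb S_n:\nabla V_n={}&\int u_n\cdot\big(\phi w_n\mathfrak R[\phi m_n]-\mathfrak R[\phi w_n]\phi m_n\big)+\int f_n\,\Delta^{-1}\dvr(\phi m_n)\\
&-\int V_n\cdot\big(m_n\tder\phi+(m_n\otimes u_n+p_n\mathbb I-\mathbb S_n)\nabla\phi\big)+O(\ve_n^{1/2}).
\end{split}
\end{equation}
The remainder is estimated by \eqref{Ren}. We have the following uniform bounds: $V_n$ in $L^\infty$, $\nabla V_n$ in $L^\infty L^{50}$, $\mathbb S_n$ in $L^2L^{4/3}$, the commutator in $L^\infty L^{50/41}$, $f_n$ in $L^2L^{25/13}$, and $\Delta^{-1}\dvr(\phi m_n)$ in $L^\infty L^{15/7}$. Since
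\begin{equation}\label{Room}
\tfrac{50}{41}>\tfrac65,\qquad\tfrac{13}{25}+\tfrac7{15}<1,
\end{equation}
we obtain $\int\phi^2p_nw_n\leq C(\phi)$. Letting $k\to\infty$ in (B), we see in both cases that $p_n(\mathfrak g\Sigma_n)^{1/30}$ is bounded in $L^1_{loc}(Q_T)$.

On $\{\mathfrak g\Sigma_n\leq L\}$ we have $p_n\leq C_L(1+\vt_n^\omega)$ with $\omega<p_\beta$. So $p_n$ is locally equi-integrable. By \eqref{Layer} and the equi-integrability of $\int_\Omega p_n$ in time, it is equi-integrable on $Q_T$. By \eqref{Mix}, so is $E_n$.

\subsubsection{Almost compactness of the labels}
Let $y$ be given by Lemma~\ref{Lem:Tr}(2) for the limit initial label. In (B) we take $\alpha_0$ as the first component of the initial label also on $\{\Sigma_0=0\}$. The hypotheses of Lemma~\ref{Lem:Tr}(3) follow from \eqref{Ren} in (A) and from \eqref{Lab} in (B). Hence
\begin{equation}\label{AC}
\int_{Q_T}\Sigma_n|y_n-y|^2\to0,\qquad v=\Sigma y .
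\end{equation}
In (B), \eqref{Tight0} and \eqref{Lab} also give
\begin{equation}\label{Tight}
\tau_L:=\sup_n\int_{\{y_n\notin\mathcal Y_L\}}\mathfrak g(y_n)\Sigma_n\to0\qquad\text{as }L\to\infty .
\end{equation}
By \eqref{AC}, $\int_{Q_T}\Sigma\min\{1,k\dist(y,\mathcal Y_L)\}\leq\tau_L$ for all $k$. Thus $y\in\mathcal Y$ a.e. on $\{\Sigma>0\}$. In (B) let $\hat y=y$ on this set and $\hat y=y_*$ elsewhere. In (A) let $\hat y=y$. Since $\Sigma_n\to0$ in $L^1(\{\Sigma=0\})$, \eqref{AC} holds for $\hat y$ too.

We claim that for $f\in\{\mathcal P,\mathcal E,\mathcal S\}$, with tildes in (A),
\begin{equation}\label{Freeze}
f(\Sigma_n,\vt_n,y_n)-f(\Sigma_n,\vt_n,\hat y)\to0\quad\text{in measure.}
\end{equation}
Outside a set of small measure, $\Sigma_n$ and $|\log\vt_n|$ are bounded, and in (B) $\hat y$ lies in a fixed set $\mathcal Y_{L_0}$. In (A), and on $\{y_n\in\mathcal Y_L\}$ in (B), the claim follows from \eqref{AC} and uniform continuity, because $f(0,\vt,y)$ does not depend on $y$. On $\{y_n\notin\mathcal Y_L\}$ both terms are close in measure to $f(0,\vt_n,y_*)$ when $L$ is large, by \eqref{Tight} and \eqref{Vac}.

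\subsubsection{Pointwise convergence of the temperature}
We argue as in \cite[Chapter 3]{FN}. Let $g_n$ be a bounded Lipschitz function of $\log\vt_n$. Lemma~\ref{Lem:Prod} applies with $f_n=B(\Sigma_n)$ for every $B\in C^2_c([0,\infty))$. Indeed, the $BV$ bound follows from the renormalized form of \eqref{G1} and, in (A), from \eqref{Ren}. Hence the Young measure of $(\Sigma_n,\log\vt_n)$ is a product measure at a.e. point.

By \eqref{G3}, the lemma also applies with $f_n=S_n-\delta\vt_n^{-4}$. In (B) we have $\delta\vt_n^{-4}\to0$ in $L^1(Q_T)$, because $\delta\vt_n^{-5}$ is bounded in $L^1(Q_T)$. By \eqref{Freeze}, the functions $S(\Sigma,\vt,\hat y)-\delta_\infty\vt^{-4}$ and $\arctan\log\vt$ are therefore uncorrelated under this product measure. Both are strictly increasing in $\vt$, so the temperature factor is a Dirac mass. Thus $\vt_n\to\vt>0$ a.e.

\subsubsection{The effective viscous flux and the density}
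Take $w_n=\Sigma_n$ in (A) and $w_n=B_k(\Sigma_n)$ in (B). The limit momentum equation, with pressure $\overline p$, can be tested with $\phi\,\mathfrak U[\phi\overline w]$. In (B) this is because $\overline w$ is bounded. In (A), the bound on $p_n\Sigma_n$ gives $\overline p\in L^{1+1/\Gamma}_{loc}$ and $\Sigma\in L^{\Gamma+1}_{loc}$. We compare the resulting identity with the limit of \eqref{Test}.

Since $w_n\to\overline w$ in $C_wL^{50}$, the fields $V_n$ converge uniformly on $Q_T$. The functions $\Delta^{-1}\dvr(\phi m_n)$ converge strongly in $L^2L^{25/12}$. By Lemma~\ref{Lem:Com} and \eqref{Room}, the commutator converges strongly in $L^2(0,T;(W^{1,2})^*)$. So the right hand sides of the two identities agree.

In the viscous term, $\mu(\vt_n)$ and $\eta(\vt_n)$ converge in $L^3(Q_T)$. Up to a uniformly small error we may thus replace $\phi\mu(\vt_n)$ by a function $\nu\in C_c^\infty(Q_T)$. The matrix $\nabla V_n$ is symmetric. After two integrations by parts, $\int\nu\nabla u_n:\nabla V_n$ equals $\int\nu\,\phi w_n\dvr u_n$ plus integrals of products of $\nabla\nu$, $\nabla u_n$ and $V_n$, and these converge. We arrive at
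\begin{equation}\label{EVF}
\big(\tfrac43\mu(\vt)+\eta(\vt)\big)\big(\overline{w\dvr u}-\overline w\dvr u\big)=\overline{pw}-\overline p\,\overline w,
\end{equation}
where $\overline{pw}$ is a limit in the sense of measures.

By \eqref{Freeze} and the convergence of $\vt_n$, the pressure $p_n$ differs from a nondecreasing function of $\Sigma_n$, depending also on $(t,x)$, by a quantity that tends to zero in measure. By equi-integrability, $\overline p$ is the mean of this function under the Young measure of $\Sigma_n$. By Fatou's lemma, $\overline{pw}$ is at least the mean of its product with $w$. As $w$ is increasing in $\Sigma$, the right hand side of \eqref{EVF} is nonnegative.

In (A), Lemma~\ref{Lem:DL} and Hardy's inequality show that the limit $(\Sigma,u)$ satisfies the last relation of \eqref{Ren} with equality. Comparing with the limit of \eqref{Ren} and using \eqref{EVF}, we get $\int_\Omega\overline{\Sigma\log\Sigma}\leq\int_\Omega\Sigma\log\Sigma$ for a.a. $t$. Strict convexity gives $\Sigma_n\to\Sigma$ a.e.

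In (B) we use an argument of Lions \cite{Li}. Let $w$ now denote the limit of $\Sigma_n^{1/30}$ in $C_wL^{50}$, so that $w(0)=\Sigma_0^{1/30}$. Letting $k\to\infty$ in the inequality obtained from \eqref{EVF}, we find
\[
\tder w+\dvr(wu)=\tfrac{29}{30}\,\overline{\Sigma^{1/30}\dvr u}\geq\tfrac{29}{30}\,w\dvr u .
\]
By concavity, $w^{30}\leq\Sigma\in L^2_{loc}$. Apply Lemma~\ref{Lem:DL} with $B(s)=s^{30}$, continued affinely beyond $s=L$. This gives
\[
\tder B(w)+\dvr(B(w)u)\geq\big(B(w)-\tfrac1{30}wB'(w)\big)\dvr u\geq-\Sigma1_{\{w>L\}}|\dvr u| .
\]
As $L\to\infty$ we obtain $\tder w^{30}+\dvr(w^{30}u)\geq0$. By Lemma~\ref{Lem:Tr}(1) and weak lower semicontinuity at $t=0$,
\[
\int_\Omega w^{30}(t)\geq\int_\Omega\Sigma_0=\int_\Omega\Sigma(t)\qquad\text{for a.a. }t.
\]
Hence $w^{30}=\Sigma$, and strict concavity gives $\Sigma_n\to\Sigma$ a.e.

\subsubsection{Conclusion}
By \eqref{Freeze} and equi-integrability, $p_n$, $E_n$ and $S_n$ converge in $L^1(Q_T)$ to their values at $(\Sigma,\vt,\hat y)$, with $\delta_\infty$ in place of $\delta$. Each of $\mathbb S_n$, $S_nu_n$ and $\kappa(\vt_n)\nabla\log\vt_n$ is equi-integrable and is built from products of an a.e. convergent factor and a weakly convergent one. So it converges weakly to the expected limit. Lower semicontinuity gives $\sigma\geq\sigma_0+\delta_\infty\vt^{-5}$. We can now pass to the limit in \eqref{G1}--\eqref{G4}.

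In (A) we have $\mathbf r=\Sigma y$ by \eqref{AC}. The functions $r_{i,0}$ have disjoint supports, so Lemma~\ref{Lem:Tr}(2) gives $\int_\Omega\Sigma y_iy_k=0$ for $i\neq k$. At a.e. point at most one $r_i$ is positive, as announced.

In (B) all terms containing $\delta$ disappear. Put $\alpha=y_1$ and $\rho_\pm=a_\pm(\hat y)\Sigma$. Then $\rho=\Sigma y_2=v_2$ and $z=\Sigma-v_2$ solve the continuity equations, and $\alpha$ satisfies \eqref{TrW}. The limits of \eqref{G2} and \eqref{G4} are items (3) and (4) of Definition~\ref{Def}. The limit of \eqref{G3} holds for $\phi\in\bigcup Y_j$. This set is dense in every $W^{1,s}(\Omega)$, and the entropy flux is integrable to a power greater than one, so item (5) follows. This proves Theorem~\ref{Thm:BN}.\qed

\section{Proof of Theorem~\ref{Thm:Bar}}
Take $\alpha_0=\frac12$, $y_*=(\frac12,\frac12)$, $P_\pm=2^{1-\gamma_\pm}r^{\gamma_\pm}$, $e_\pm=P_\pm/((\gamma_\pm-1)r)$, $s_\pm=0$ and $b=0$. For $\alpha=\frac12$, formulas \eqref{PES} give the pressure and energy of the theorem. We run the construction of Section~\ref{Sec:BN} with $\vt\equiv1$ and without \eqref{G3}. Identity \eqref{G4} is replaced by
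\[
\ddt\int_\Omega\big(\tfrac12\Sigma|u|^2+E\big)+\int_\Omega\big(\mathbb S:\nabla u+\ve\mathcal Q\big)=0 .
\]
It becomes an inequality in the limits and supplies the same bounds on the densities and the velocity. The steps concerning the temperature and the entropy are omitted. The inequality $|\mathbb S_n|\leq\Pi_n$ now holds without the radiation pressure, since the viscosities are constant. All other steps are unchanged, and the first component of the label remains equal to $\frac12$.\qed

\end{document}
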